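\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\uh}{\overline{u}}
\newcommand{\bp}{\mathbf{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{\bf Pandora's Box without Concavity:\\ Robust Search for Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the minmax-regret Pandora problem of Auster and Che (2025) for every profile of inspection costs. Their explicit solution and comparative statics require concave costs. An elementary recursion gives the minmax regret and the worst-case belief, and one forward pass gives the optimal search rule. Choice overload holds for all profiles: a new option makes the decision-maker more likely to start searching if and only if its cost is below an explicit threshold, which never exceeds the lowest existing cost. For large menus the solution remains exactly optimal when rewards range over an interval. For equal costs and any number of boxes, we determine precisely when this is so. Outside that range, the overload theorem can fail.
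\end{abstract}

\section{Introduction}

A shopper facing a list of unfamiliar products must decide whether to examine any of them, which to examine first, and when to give up. A longer list can make her less likely to choose anything \citep{IL}. \citet{AC} derive this ``choice overload'' from the search problem of \citet{W}, with a decision-maker (DM) who has no prior and minimizes her maximal regret. Each of $n$ boxes holds either a prize $\uh$ or nothing, opening box $i$ costs $c_i$, and the contents may be correlated in any way.

Auster and Che prove that every saddle point divides the boxes into blocks of adjacent costs, which the DM searches in order (their Theorem 1). That theorem does not identify the blocks. They construct a saddle point, and prove that larger menus and flatter costs discourage search, when the sorted cost sequence is \emph{concave} (their Theorems 2--4). Concavity is restrictive. It excludes a menu with a cheap cluster and an expensive cluster, and inserting a single option can destroy it.

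Our first result solves the problem with no restriction on costs. Nature's worst-case belief is assembled from two kinds of pieces: a block that the DM can just afford to search, and a final pair of blocks that she can just afford to search together. The best arrangement is found by backward recursion. The DM treats the resulting value as a budget for regret and spends it block by block (Theorem \ref{thm:main}). For generic costs we identify all worst-case beliefs and show that all optimal rules open the relevant boxes with the same probabilities (Theorem \ref{thm:all}). Patterns absent under concavity appear. Several blocks can be pooled, and the DM may have to open a box that is certainly empty under her worst-case belief.

The comparative statics also hold for all profiles. Let $R^*$ be the minmax regret and $Q^*$ the probability of starting to search. A new option raises $Q^*$ if and only if it costs less than $(1-Q^*)\uh-R^*$ (Theorem \ref{thm:add}). This threshold is at most the lowest existing cost and can be negative. Raising and flattening any cost profile weakly lowers $Q^*$ (Theorem \ref{thm:flat}). Both results follow from one short lemma.

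Finally, we let rewards take any value in $[0,\uh]$. Here \citet{AC} treat equal costs, in two cases: menus so large that the DM never searches, and two boxes. We show that, for arbitrary costs, the binary solution is exactly optimal whenever $Q^*$ is small enough (Theorem \ref{thm:rich}). This covers all sufficiently large menus drawn from a cost distribution bounded away from zero. For equal costs and every $n$, we find the exact range in which the two problems have the same value (Theorem \ref{thm:equal}). An example shows that the overload theorem does not extend to all interval-reward problems. We do not solve those problems in full.

\paragraph{Related Literature.} The model, the reduction to a single prize, and the block structure are due to \citet{AC}. Our two kinds of pieces generalize the two cases of their concave construction. Lemmas \ref{lem:reply} and \ref{lem:order} are versions of their Lemma 2 and Propositions 2--3, which we prove in the form we need. Both have roots in scheduling: the ratio rule of \citet{Sm} and the polyhedron of \citet{Qu}.

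Hiding an object with probability proportional to search cost is a standard device in search games; see \citet{LL}, who also study regret. \citet{HL} solve a class of such games by repeatedly extracting a set that optimizes a ratio, following \citet{Fu}. Our forward pass is in that spirit. In their games a strategy is an ordering of all locations. Here the DM may quit and the prize may be absent, and the recursion is needed to handle these features. \citet{SZ} and \citet{Ma} study robust search in infinite-horizon and spatial models, respectively.

\section{Setting}\label{sec:setting}

Box $i\in[n]:=\{1,\dots,n\}$ contains a reward in $\{0,\uh\}$, which is revealed at cost $c_i$. Costs satisfy
\[
0<c_1\le\dots\le c_n<\uh,
\]
with ties allowed. The DM opens boxes one at a time. On stopping, she receives the best reward seen, or zero, less her total outlay. Her \emph{regret} is the payoff of an oracle who knows all rewards, minus her own expected payoff. She commits to a randomized rule. A rule is \emph{optimal} if it minimizes her maximal regret, and $R^*$ denotes the minimum.

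\paragraph{Strategies and payoffs.} The DM should stop when she finds a prize. A pure strategy is therefore a \emph{list} of distinct boxes, opened in order until a prize appears, and a rule is a lottery over lists. The empty list is \emph{opting out}. Any other list \emph{initiates} search.

Removing every prize but the cheapest leaves the oracle's payoff unchanged and cannot help the DM \citep[Lemma 1]{AC}. So Nature needs only state $0$ (no prize) and the states $i\in[n]$ (one prize, in box $i$). If $q_i$ is the probability that $i$ is on the list and $T_i$ is the expected outlay in state $i$, the regrets are
\begin{equation}\label{eq:regret}
R_0=T_0,\qquad R_i=\uh-c_i-q_i\uh+T_i .
\end{equation}
A \emph{belief} is a distribution $\bp=(p_0,\dots,p_n)$ over these states, and box $i$ is \emph{active} if $p_i>0$. A \emph{worst-case belief} is an optimal strategy of Nature in this finite zero-sum game.

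\paragraph{Sets of boxes.} For a nonempty set $S$ of boxes, define
\[
C(S)=\sum_{i\in S}c_i,\quad L(S)=\frac{\sum_{i\in S}c_i^2}{C(S)},\quad
\Phi(S)=\frac{C(S)+L(S)}2,\quad \Psi(S)=\frac{C(S)-L(S)}2 .
\]
Let $\mu_S$ be the belief that puts the prize in $i\in S$ with probability $c_i/C(S)$. Under $\mu_S$ the oracle spends $L(S)$ on average. A DM who searches $S$ exhaustively, that is, until she finds the prize or has opened all of $S$, spends
\[
\frac{1}{C(S)}\Bigl(\sum_{i\in S}c_i^2+\sum_{\{i,j\}\subseteq S,\ i\ne j}c_ic_j\Bigr)=\Phi(S)
\]
on average, whatever the order. Thus, if the prize is distributed as $\mu_S$ with probability $\pi$ and is otherwise not in $S$, exhaustive search of $S$ yields
\begin{equation}\label{eq:blockpay}
\pi\bigl(\uh-\Phi(S)\bigr)-(1-\pi)C(S)=\pi\bigl(\uh+\Psi(S)\bigr)-C(S).
\end{equation}
For disjoint $B,B'$ and $w=C(B)/C(B\cup B')$, we also have
\begin{equation}\label{eq:union}
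\begin{aligned}
L(B\cup B')&=wL(B)+(1-w)L(B'),\\
\Phi(B\cup B')&=w\Phi(B)+(1-w)\bigl(C(B)+\Phi(B')\bigr).
\end{aligned}
\end{equation}

Call $S$ \emph{viable} if $\Phi(S)<\uh$. Singletons are viable. Since $\partial\Phi/\partial c_j=(C-L+2c_j)/(2C)>0$, a viable set stays viable when costs are lowered or boxes are removed. Lastly, let
\[
h(S,q):=\uh-L(S)-q\bigl(\uh-\Phi(S)\bigr).
\]
This is the expected regret under $\mu_S$ of searching $S$ exhaustively with probability $q$ and opting out otherwise. For viable $S$, it is strictly decreasing in $q$.

\section{Analysis and Main Results}

Two lemmas prepare the solution. All proofs are in the Appendix.

\begin{lemma}\label{lem:reply}
Every list that is a best reply to $\bp$ is sorted in nonincreasing order of $p_i/c_i$. If it contains box $j$, it contains every active box $i$ with $p_i/c_i\ge p_j/c_j$. Reordering boxes with equal ratios does not change its payoff.
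\end{lemma}

In particular, the best payoff against $\mu_S$ is $\uh-\Phi(S)$ when $S$ is viable. Since opting out earns zero, any rule that initiates search with probability $q$ has
\begin{equation}\label{eq:floor}
\text{maximal regret}\ \ge\ h(S,q)\qquad\text{for every viable }S .
\end{equation}
The second lemma says that, within a block, bounds of this form are the only obstacle. A \emph{prefix} of $B$ is a nonempty set of the form $B\cap[j]$.

\begin{lemma}\label{lem:order}
Let $B$ be a nonempty set of boxes and $q\in(0,1]$. There is a lottery over orders of $B$ whose expected costs $E_i$ of finding a prize in box $i$ satisfy
\[
\uh-c_i-q(\uh-E_i)\le\max_{S\text{ prefix of }B}h(S,q)\qquad\text{for all }i\in B .
\]
\end{lemma}

\subsection{The Saddle Point for Arbitrary Costs}

\paragraph{Worst-case belief.} For a viable interval $B$, let
\[
\rho(B):=\frac{\uh-\Phi(B)}{\uh+\Psi(B)}\in(0,1),\qquad\text{so that}\qquad 1-\rho(B)=\frac{C(B)}{\uh+\Psi(B)} .
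\]
By \eqref{eq:blockpay}, searching $B$ breaks even when $B$ holds the prize with probability $1-\rho(B)$.

A \emph{closing pair} $(B,B')$ consists of two viable intervals, with $B'$ immediately following $B$, whose union is not viable. For such a pair, define $\theta=\theta(B,B')$ by
\begin{equation}\label{eq:theta}
\theta\,\Phi(B)+(1-\theta)\bigl(C(B)+\Phi(B')\bigr)=\uh .
\end{equation}
By \eqref{eq:union}, $C(B)/C(B\cup B')\le\theta<1$, and the first inequality is strict unless $\Phi(B\cup B')=\uh$. Searching $B$ and then $B'$ breaks even under $\theta\mu_B+(1-\theta)\mu_{B'}$.

Set $V_{n+1}=0$. For $\ell=n,\dots,1$, let $V_\ell$ be the largest of the numbers
\begin{align}
&\bigl(1-\rho(B)\bigr)\bigl(\uh-L(B)\bigr)+\rho(B)V_{j+1},&& B=[\ell,j]\text{ viable},\label{eq:A}\\
&\uh-\theta L(B)-(1-\theta)L(B'),&& (B,B')\text{ a closing pair with }\min B=\ell .\label{eq:B}
\end{align}
A sequence of such choices, starting from box $1$, is a \emph{chain}, and its intervals are its \emph{blocks}. The chain defines a belief $\bp^1$ as follows. The belief $\bp^{n+1}$ is the point mass on state $0$, and
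\[
\bp^\ell=\bigl(1-\rho(B)\bigr)\mu_B+\rho(B)\bp^{j+1}\qquad\text{or}\qquad\bp^\ell=\theta\mu_B+(1-\theta)\mu_{B'},
\]
according to the choice made at $\ell$. A chain is \emph{optimal} if each of its choices attains the maximum.

\paragraph{Search rule.} Set $r_1=V_1$. At step $k=1,2,\dots$, let $\ell$ be the first box not yet assigned to a block. Halt if there is no such box or if $r_k\ge\uh-c_\ell$. Otherwise put
\begin{equation}\label{eq:greedy}
Q^{(k)}=\max_{B=[\ell,j]\text{ viable}}\frac{\uh-L(B)-r_k}{\uh-\Phi(B)},\qquad r_{k+1}=r_k-Q^{(k)}C(B^{(k)}),
\end{equation}
where $B^{(k)}$ is any maximizer. Let $K\ge0$ be the number of blocks produced, and let $Q^{(0)}=1$.

The \emph{block rule} goes through $B^{(1)},\dots,B^{(K)}$ in turn. On arriving at $B^{(k)}$ without a prize, it continues with probability $Q^{(k)}/Q^{(k-1)}$ and quits otherwise. If it continues, it searches $B^{(k)}$ exhaustively, using the lottery of Lemma \ref{lem:order} for $q=Q^{(k)}$. Unassigned boxes are never opened. One can think of $r_k$ as the regret the DM can still afford after paying for the earlier blocks.

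\begin{theorem}\label{thm:main}
For every cost profile:
\begin{enumerate}
\item $R^*=V_1$, and the belief of every optimal chain is a worst-case belief.
\item The probabilities in \eqref{eq:greedy} satisfy $1>Q^{(1)}\ge\dots\ge Q^{(K)}>0$, and the block rule is optimal. Its regret equals $R^*$ in every state $i\in B^{(1)}\cup\dots\cup B^{(K)}$.
\item The smallest probability with which an optimal rule initiates search is
\[
Q^*=\max_{[j]\text{ viable}}\frac{\uh-L([j])-V_1}{\uh-\Phi([j])},
\]
and the block rule attains it.
\end{enumerate}
\end{theorem}

The recursion and the forward pass take $O(n^3)$ arithmetic operations. Part 2 and \eqref{eq:regret} determine the costs $E_i$ within each block, and the algorithm of \citet{HMU} converts them into an explicit lottery. The saddle points that \citet{AC} construct for concave costs correspond to chains made of singletons followed by one last block.

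\paragraph{Outline of the proof.} Under a chain belief no search is profitable, so the DM forfeits the oracle's entire payoff. This gives $R^*\ge V_1$. In the other direction, the forward pass can go wrong in only two ways. If the budget runs out, Nature has an arrangement of pieces worth more than the budget. If some block needs a higher probability than its predecessor, the two form a closing pair worth more than the budget. Neither is possible when the initial budget is $V_1$.

\subsection{Uniqueness and Examples}

Call costs \emph{generic} if $\Phi(I)\ne\uh$ for every interval $I$ of boxes. This is weaker than the genericity condition of \citet{AC}, which is imposed on all subsets.

\begin{theorem}\label{thm:all}
Suppose costs are generic.
\begin{enumerate}
\item Let $B_1,\dots,B_M$ be the blocks of an optimal chain. Every optimal rule searches them in order, each exhaustively or not at all, before opening any other box. It reaches $B_k$ with probability
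\[
Q_k=\frac{\uh-L(B_k)-V_1+\sum_{t<k}Q_tC(B_t)}{\uh-\Phi(B_k)} .
\]
In particular, every optimal rule initiates search with probability $Q^*$.
\item If costs are also distinct, the worst-case beliefs are exactly the mixtures of the beliefs of optimal chains. The worst-case belief is therefore unique when the optimal chain is.
\end{enumerate}
\end{theorem}

\paragraph{Two clusters.} Let $\uh=12$ and $c=(1,1,6,6)$. The unique optimal chain is $\{1,2\},\{3,4\}$, and $R^*=724/125$. The DM reaches the two blocks with probabilities $62/125$ and $2/5$ and randomizes the order within each. The same partition arises at all nearby profiles. So pooling need not be confined to the most expensive boxes.

\paragraph{An inactive box that must be opened.} Let $\uh=48$ and $c=(32,36,41)$. The unique optimal chain is the closing pair $(\{1\},\{2\})$. It gives $\bp=(0,\frac59,\frac49,0)$ and $R^*=128/9$. Every optimal rule reaches boxes $1$ and $2$ with probability $1/9$ each, so $R_3=68/9+7(1-q_3)$. Optimality then forces $q_3\ge1/21$. This qualifies the informal remark in \citet{AC} that the DM ignores inactive boxes. Their theorems are unaffected.

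\section{Comparative Statics}

We compare values of $Q^*$ across menus. For generic costs, this is a comparison of all optimal rules. The following lemma bounds $Q^*$ from below using a rule that need not be optimal, so we never have to track how the blocks change.

\begin{lemma}\label{lem:cert}
Suppose a rule opts out with probability $1-q<1$ and otherwise begins with an exhaustive search of a viable set $B$. Suppose its regret in each state outside $B$, including state $0$, is at most its regret in each state in $B$. Then $Q^*\ge q$.
\end{lemma}

\subsection{Adding options}

\begin{theorem}\label{thm:add}
Add a box with cost $x\in(0,\uh)$ to any menu, and let $\tilde Q^*$ be the new value of $Q^*$. Define $c^\dagger:=(1-Q^*)\uh-R^*$. Then $c^\dagger\le(1-Q^*)c_1$, and
\[
\tilde Q^*\le Q^*\quad\text{if }x\ge c^\dagger,\qquad\qquad
\tilde Q^*=Q^*+\frac{c^\dagger-x}{\uh}\quad\text{if }x<c^\dagger .
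\]
\end{theorem}

Theorem 3 of \citet{AC} gives $\tilde Q^*\le Q^*$ when $x>c_1$ and both menus are concave. Theorem \ref{thm:add} removes concavity and replaces $c_1$ by the exact threshold. A new option encourages search only if it is cheap enough to be inspected first and on its own. Sometimes no option is cheap enough. With two boxes of equal cost $c$ and $\uh\ge4c$, one finds $c^\dagger\le0$, so even an almost free third box cannot raise $Q^*$.

\subsection{Flattening the cost profile}

\begin{theorem}\label{thm:flat}
Let $c$ and $\tilde c$ be any two cost profiles with $\tilde c_i\ge c_i$ for all $i$ and $\tilde c_i-\tilde c_{i-1}\le c_i-c_{i-1}$ for all $i\ge2$. Then $\tilde Q^*\le Q^*$.
\end{theorem}

This is Theorem 4 of \citet{AC} without concavity. To see why it holds, keep the block rule for $\tilde c$ and lower the costs to $c$. The oracle gains most when the prize is in the first block, while the DM saves at least as much in the other states. Regret is thus highest in the first block, which is the hypothesis of Lemma \ref{lem:cert}.

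\section{Discussion and Robustness}

Now let the reward vector $(u_1,\dots,u_n)$ be any point of $[0,\uh]^n$. The DM may condition on all rewards she has seen, and the oracle earns $\max\{0,\max_i(u_i-c_i)\}$. Let $\hat R$ be the infimum over rules of maximal regret. The symbols $R^*$ and $Q^*$ continue to refer to binary rewards. Since binary states remain available to Nature, $\hat R\ge R^*$.

\subsection{Beyond Binary Rewards: Large Menus}

The \emph{extended block rule} draws a list from the block rule and follows it, with one modification. Before opening box $j$, it stops if the best reward in hand is at least $\uh-c_j$.

\begin{theorem}\label{thm:rich}
Suppose $Q^{(k)}C(B^{(k)})\le c_1$ for all $k$, as is the case if $Q^*\le c_1/(2\uh)$. Then $\hat R=R^*$. For rewards in $[0,\uh]^n$, the extended block rule and the belief of any optimal chain form a saddle point, and $Q^*$ is the smallest initiation probability of an optimal rule.
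\end{theorem}

Intermediate rewards create two dangers. They can lure the DM into stopping before she finds the prize, and they can keep her searching when nothing better exists. The stopping threshold removes the first danger. The hypothesis, which bounds the expected outlay on each block, controls the second. It holds whenever many options cost nearly as little as the cheapest one.

\begin{corollary}\label{cor:large}
If $C([m])\ge4\uh$, then $Q^*\le4(c_m-c_1)/c_1$. If also $c_m-c_1\le c_1^2/(8\uh)$, then Theorem \ref{thm:rich} applies to the menu and to every enlargement of it by boxes costing at least $c_1$. Along such enlargements, $Q^*$ weakly decreases.
\end{corollary}

For example, draw costs independently from any distribution on $[\underline c,\uh)$ with $\underline c>0$, and take $m=\lceil4\uh/\underline c\rceil$. Almost surely, the $m$ lowest costs converge to a common limit as $n\to\infty$. Hence $Q^*\to0$, and Theorem \ref{thm:rich} solves the interval-reward problem exactly for all large $n$.

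\subsection{Beyond Binary Rewards: Equal Costs}

For two boxes of equal cost $c$, \citet[Online Appendix]{AC} show that $\hat R=R^*$ if and only if $\uh\le4c$. The next theorem gives the boundary for every $n$.

\begin{theorem}\label{thm:equal}
Let $n\ge2$ boxes have the same cost $c$. Then $\hat R=R^*$ if and only if
\begin{equation}\label{eq:threshold}
\uh\le\Bigl(1+\frac{n(n+1)}{2(n-1)}\Bigr)c .
\end{equation}
In that case the following rule is optimal. Initiate search with probability $Q^*$ and open boxes in uniformly random order. With $m$ boxes left, stop if the best reward in hand is at least $\uh-(m+1)c/2$.
\end{theorem}

Beyond this boundary, a larger menu can encourage search.

\begin{proposition}\label{prop:fail}
Let rewards lie in $[0,\uh]$, with $\uh=37c$ and all costs equal to $c$. With one box, the optimal rule initiates search with probability $36/37$. With two boxes, $\hat R\le73c/38$, and every rule whose maximal regret is at most $73c/38$ initiates search with probability at least $1118/1121>36/37$.
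\end{proposition}

Thus the restriction on costs in the overload theorem can be dropped entirely, but the restriction on rewards cannot.

\section{Conclusion}

With binary rewards, robust search has an explicit solution for every cost profile, and choice overload does not depend on the shape of that profile. For large menus, the same solution is optimal when rewards are known only to be bounded. We leave open the interval-reward problem outside the ranges of Theorems \ref{thm:rich} and \ref{thm:equal}, as well as the problems with box-specific prizes or without commitment.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:reply}}

The cost of a listed box is paid unless the prize is in an earlier box. A list containing the set $S$ therefore earns
\[
\sum_{i\in S}(p_i\uh-c_i)+\sum_{i,j\in S,\ i\text{ before }j}p_ic_j .
\]
Moving $j$ ahead of its immediate predecessor $i$ changes this by $p_jc_i-p_ic_j$. This proves the first and last claims.

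For the second claim, it suffices to take $j$ to be the last box on the list. Suppose an active box $i$ with $p_i/c_i\ge p_j/c_j$ is omitted. Let $D\ge p_i>0$ be the probability of reaching $j$. Deleting $j$ is not profitable, so $p_j\uh\ge Dc_j$. Hence $p_j>0$ and $p_i\uh\ge Dc_i$. Appending $i$ then gains $p_i\uh-(D-p_j)c_i\ge p_jc_i>0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:order}}

Let $h^*$ be the maximum of $h(S,q)$ over all nonempty $S\subseteq B$. Consider the finite game in which Nature picks $i\in B$, the DM picks an order of $B$, and Nature receives $\uh-c_i-q(\uh-E_i)$. Any belief on $B$ is a mixture of the beliefs $\mu_S$, where $S$ ranges over the upper level sets of $p_i/c_i$. An order that sorts boxes by decreasing ratio searches each such $S$ first. It therefore holds Nature to an average of terms $h(S,q)\le h^*$. By the minmax theorem, some lottery holds Nature to $h^*$ at every $i$.

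It remains to show that $h^*$ is attained at a prefix. Let $A=(1-q)\uh-h^*$ and
\[
f(S)=A\,C(S)-\Bigl(1-\frac q2\Bigr)\sum_{i\in S}c_i^2+\frac q2C(S)^2 .
\]
Then $f(\emptyset)=0$, and $f(S)=C(S)(h(S,q)-h^*)\le0$ for nonempty $S$. Let $S$ attain $h^*$, and take $j\in S$ and $i\in B\setminus S$. We have
\begin{align*}
0&\le f(S)-f(S\setminus\{j\})=c_j\bigl[A+qC(S)-c_j\bigr],\\
0&\ge f(S\cup\{i\})-f(S)=c_i\bigl[A+qC(S)-(1-q)c_i\bigr].
\end{align*}
So $c_j\le(1-q)c_i<c_i$, and $S$ is a prefix. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 1: Nature guarantees $V_1$.} Fix a chain. We prove three claims about $\bp^\ell$ by downward induction:
\begin{enumerate}
\item[(i)] the ratios $p_i/c_i$ are constant on blocks and nonincreasing on $[\ell,n]$;
\item[(ii)] all ratios are at most $1/\uh$;
\item[(iii)] searching any initial run of blocks earns at most zero.
\end{enumerate}
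They hold trivially for $\bp^{n+1}$.

Suppose the choice at $\ell$ is a single block $B$. The ratio on $B$ is $1/(\uh+\Psi(B))\le1/\uh$. All later ratios are at most $\rho(B)/\uh<1/(\uh+\Psi(B))$. Searching $B$ earns zero by \eqref{eq:blockpay}, and the posterior after an unsuccessful search is $\bp^{j+1}$. The claims follow.

Suppose the choice is a closing pair $(B,B')$. Since $\theta\ge C(B)/C(B\cup B')$, we have $\theta/C(B)\ge(1-\theta)/C(B')$. Searching both blocks earns zero by \eqref{eq:theta}. Searching only $B$ therefore earns $-(1-\theta)(\uh-\Phi(B'))<0$. By \eqref{eq:blockpay}, this gives $\theta/C(B)<1/(\uh+\Psi(B))\le1/\uh$. Again the claims follow.

By Lemma \ref{lem:reply}, some best reply to $\bp^1$ searches an initial run of blocks, since appending inactive boxes cannot help. So the DM's best payoff is zero, and Nature guarantees the oracle's expected payoff. For an optimal chain this is $V_1$, by \eqref{eq:A} and \eqref{eq:B}. Opting out has maximal regret $\uh-c_1$, so $V_1\le R^*\le\uh-c_1$.

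\medskip\noindent\textbf{Step 2: The budget never runs out.} We show that $r_k\ge V_\ell$ at every step, where $\ell$ is the first unassigned box, or $n+1$ if there is none. This holds for $k=1$. Suppose it holds at a step that produces $B=B^{(k)}=[\ell,j]$ and $q=Q^{(k)}$. The singleton $\{\ell\}$ shows that $q>0$. By \eqref{eq:greedy},
\begin{equation}\label{eq:tight}
h(B,q)=r_k,\qquad h(S,q)\le r_k\quad\text{for every viable interval $S$ starting at }\ell .
\end{equation}
Write $\rho=\rho(B)$. Since $(1-\rho)(\uh-\Phi(B))=\rho\,C(B)$, we obtain
\[
(1-\rho)\bigl(\uh-L(B)\bigr)+\rho\,r_{k+1}
=(1-\rho)\bigl[r_k+q(\uh-\Phi(B))\bigr]+\rho\bigl[r_k-qC(B)\bigr]=r_k .
\]
By \eqref{eq:A}, $r_k\ge V_\ell\ge(1-\rho)(\uh-L(B))+\rho V_{j+1}$. Hence $r_{k+1}\ge V_{j+1}\ge0$. Moreover,
\[
q\bigl(\uh+\Psi(B)\bigr)=\uh-L(B)-r_{k+1}<\uh,
\]
so $q<1$.

\medskip\noindent\textbf{Step 3: The probabilities decrease.} Keep this notation and let $B'=B^{(k+1)}$. Suppose $Q^{(k+1)}>q$. Then $h(B',q)>h(B',Q^{(k+1)})=r_k-qC(B)$. For $t\in[0,1)$, it follows that
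\begin{align*}
r_k&<t\,h(B,q)+(1-t)\bigl[qC(B)+h(B',q)\bigr]\\
&=\uh-tL(B)-(1-t)L(B')-q\Bigl[\uh-t\Phi(B)-(1-t)\bigl(C(B)+\Phi(B')\bigr)\Bigr].
\end{align*}
If $B\cup B'$ is viable, take $t=C(B)/C(B\cup B')$. By \eqref{eq:union}, the right side is $h(B\cup B',q)$, which contradicts \eqref{eq:tight}. Otherwise $(B,B')$ is a closing pair, and we take $t=\theta$. The last bracket vanishes, so the right side is the number in \eqref{eq:B}. That number is at most $V_\ell\le r_k$, again a contradiction. The block rule is therefore well defined.

\medskip\noindent\textbf{Step 4: The DM guarantees $V_1$.} If the prize is not in the first $k-1$ blocks, the expected outlay on them is $V_1-r_k$. For $i\in B^{(k)}$, Lemma \ref{lem:order} and \eqref{eq:tight} give
\[
R_i=(V_1-r_k)+\uh-c_i-Q^{(k)}(\uh-E_i)\le V_1 .
\]
The $\mu_{B^{(k)}}$-average of these regrets is $V_1-r_k+h(B^{(k)},Q^{(k)})=V_1$, so each of them equals $V_1$. In state $0$, the regret is $V_1-r_{K+1}\le V_1$. For an unassigned box $i$, it is $V_1-r_{K+1}+\uh-c_i\le V_1$, by the halting condition. This proves parts 1 and 2.

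For part 3, \eqref{eq:floor} shows that every optimal rule initiates search with probability at least the stated maximum. If $V_1<\uh-c_1$, that maximum is $Q^{(1)}$. If $V_1=\uh-c_1$, it is zero and the block rule opts out. \qed

\subsection{Proof of Theorem \ref{thm:all}}

\paragraph{Part 1.} By Step 1 above and genericity, the ratios of the chain belief decrease strictly from block to block. Every list used by an optimal rule is a best reply to this belief, so Lemma \ref{lem:reply} gives the stated order and exhaustiveness. Every active state has regret $V_1$. Averaging under $\mu_{B_k}$ yields
\[
\sum_{t<k}Q_tC(B_t)+h(B_k,Q_k)=V_1,
\]
which is the stated formula. All optimal rules thus initiate search with the same probability $Q_1$, and this must be $Q^*$.

\paragraph{Part 2.} Mixtures of worst-case beliefs are worst-case beliefs. For the converse, let $P$ be the polytope of beliefs for which $p_i/c_i$ is nonincreasing in $i$ and every list $(1,\dots,j)$ earns at most zero. By Lemma \ref{lem:reply}, a belief in $P$ guarantees Nature exactly $\sum_{i\ge1}p_i(\uh-c_i)$.

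Every worst-case belief lies in $P$. Its ratios are nonincreasing by \citet[Lemma 3]{AC}, which states this for all saddle points when costs are distinct. No list earns more than zero against it, because the block rule opts out with positive probability. The worst-case beliefs therefore form a face of $P$. It suffices to show that each vertex $\bp$ of this face is a chain belief, since a chain worth $V_1$ is optimal.

Let $B_1,\dots,B_M$ be the maximal intervals on which $p_i/c_i$ is a positive constant. Let $W_k\le0$ be the payoff from searching the first $k$ of them, with $W_0=0$. Consider perturbations of $\bp$ that rescale the mass on each $B_k$, and on state $0$ if $p_0>0$, while preserving total mass. They form a space of dimension $M-1+\mathbf 1\{p_0>0\}$, and small ones preserve the ordering of ratios. A list that earns zero is a best reply. By Lemma \ref{lem:reply}, it either ends at the end of a block or continues into inactive boxes after $B_M$. The latter requires $p_0=0$, in which case its payoff equals $W_M$ along all these perturbations. Since $\bp$ is a vertex, at least $M-1+\mathbf 1\{p_0>0\}$ of $W_1,\dots,W_M$ vanish.

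Let $\pi_k$ be the probability of $B_k$ conditional on the prize not being in an earlier block. If $W_{k-1}=W_k$ and $\pi_k<1$, then \eqref{eq:blockpay} shows that $B_k$ is viable and $\pi_k=1-\rho(B_k)$.

If $p_0>0$, this applies to every block. The blocks also cover $[n]$. Otherwise, continuing the chain over the remaining boxes would give more than $V_1$, because $V_\ell>0$ for $\ell\le n$. So $\bp$ is a chain belief.

If $p_0=0$, then $W_M-W_{M-1}$ has the sign of $\uh-\Phi(B_M)\ne0$. Hence one of $W_{M-1},W_M$ is negative and every other $W_k$ vanishes. Suppose $W_M<0$. Then $B_M$ is not viable, so it contains at least two boxes, and no best reply opens any of them. Under an optimal rule, these active states have different regrets because their costs differ. This is impossible. So $W_{M-1}<0$, $M\ge2$, and $B_M$ is viable. The equality $W_M=W_{M-2}$ is \eqref{eq:theta} for $(B_{M-1},B_M)$ with $\theta=\pi_{M-1}$. The ordering of ratios gives $C(B_{M-1})/C(B_{M-1}\cup B_M)<\pi_{M-1}<1$. By \eqref{eq:union}, $\Phi(B_{M-1})<\uh<\Phi(B_{M-1}\cup B_M)$. The last two blocks thus form a closing pair, and $\bp$ is a chain belief. \qed

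\subsection{Proof of Lemma \ref{lem:cert}}

The regrets in the states of $B$ average to $h(B,q)$ under $\mu_B$. So the regret in every other state is at most $h(B,q)$. Replace the order within $B$ by an independent draw from the lottery of Lemma \ref{lem:order}. This does not affect states outside $B$. Since $B$ is a prefix of itself, the new rule has maximal regret at most $h(S,q)$ for some prefix $S$ of $B$. As $S$ is viable, \eqref{eq:floor} gives $h(S,Q^*)\le R^*\le h(S,q)$. Hence $Q^*\ge q$. \qed

\subsection{Proof of Theorem \ref{thm:add}}

By \eqref{eq:floor} with $S=\{1\}$, we have $R^*\ge(1-Q^*)(\uh-c_1)$. This is the bound on $c^\dagger$. Put
\[
q_x:=\frac{\uh-x-R^*}{\uh}=Q^*+\frac{c^\dagger-x}{\uh}.
\]

\noindent\textbf{Step 1: $\tilde Q^*\le\max\{Q^*,q_x\}$.} Assume $\tilde Q^*>0$. Take the block rule for the larger menu, with first block $\tilde B$ and maximal regret $\tilde R^*$. Its regret is exactly $\tilde R^*$ in all states of $\tilde B$. Delete the new box from every list to obtain a rule for the original menu. There are three cases.

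If the new box is not in $\tilde B$, regret is unchanged in the states of $\tilde B$ and weakly falls in the others. Lemma \ref{lem:cert} gives $Q^*\ge\tilde Q^*$.

If $\tilde B$ consists of the new box and a nonempty set $B$, regret falls by at most $\tilde Q^*x$ in the states of $B$. It falls by exactly $\tilde Q^*x$ in the other original states. Since $B$ is viable, Lemma \ref{lem:cert} again gives $Q^*\ge\tilde Q^*$.

If $\tilde B$ is the new box alone, then $\tilde R^*=(1-\tilde Q^*)(\uh-x)$, and regret falls by $\tilde Q^*x$ in every original state. So $R^*\le\tilde R^*-\tilde Q^*x=\uh-x-\tilde Q^*\uh$, which means $\tilde Q^*\le q_x$.

\medskip\noindent\textbf{Step 2: If $q_x>Q^*$, then $\tilde Q^*\ge q_x$.} Open the new box with probability $q_x$, and opt out otherwise. If it is empty, continue with probability $Q^*/q_x$, following the original block rule conditioned on initiating search. In each original state, the regret is at most $R^*+q_xx$. In the new state, it is $(1-q_x)(\uh-x)=R^*+q_xx$. Lemma \ref{lem:cert}, applied to the larger menu, gives $\tilde Q^*\ge q_x$. \qed

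\subsection{Proof of Theorem \ref{thm:flat}}

Let $d_i=\tilde c_i-c_i$, so that $d_1\ge\dots\ge d_n\ge0$. Assume $\tilde Q^*>0$. Take the block rule for $\tilde c$, with first block $[j]$ and maximal regret $\tilde R^*$. Put $D=\tilde Q^*\sum_{i\le j}d_i$, and evaluate the same rule under $c$.

In a state $i\in[j]$, the oracle gains $d_i\ge d_j$ and the DM saves at most $D$. So the regret is at least $\tilde R^*+d_j-D$. In any other state, the oracle gains at most $d_j$ and the DM saves at least $D$. So the regret is at most $\tilde R^*+d_j-D$. The set $[j]$ remains viable under $c$, and Lemma \ref{lem:cert} gives $Q^*\ge\tilde Q^*$. \qed

\subsection{Proof of Theorem \ref{thm:rich}}

A viable set has $C<2\Phi<2\uh$, so $Q^*\le c_1/(2\uh)$ implies the hypothesis. It suffices to show that the extended block rule has regret at most $R^*$ in every state. The other assertions then follow from Theorem \ref{thm:main} and \eqref{eq:floor}, applied to binary states.

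If the oracle earns zero, regret is at most the DM's outlay, which is at most $R_0\le R^*$. Otherwise, let the oracle choose box $i$, with reward $v$.

\medskip\noindent\textbf{Step 1: Other rewards only help the DM.} Call the state $\omega$, and obtain $\omega'$ by setting every reward except $u_i$ to zero. The oracle's payoff is unchanged. Fix a list. The DM stops weakly earlier in $\omega$ than in $\omega'$. If she opens $i$ in $\omega$, or if $i$ is not on the list, she therefore gets a weakly higher reward at a weakly lower cost in $\omega$.

In the remaining case, she stops in $\omega$ in front of a box $j$ that equals or precedes $i$, holding at least $\uh-c_j$. In $\omega'$ she pays at least $c_j$ more and gets $v\le\uh$. So in every case her payoff is weakly higher in $\omega$, and it suffices to treat $\omega'$.

\medskip\noindent\textbf{Step 2: A single positive reward.} Let $d=\uh-v$, and let $X$ be the expected outlay after box $i$ has been opened. The regret in $\omega'$ is
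\[
(1-q_i)v-c_i+T_i+X=R_i-(1-q_i)d+X .
\]
If $X=0$, we are done. So assume $X>0$. After finding $v$, the DM opens only boxes that cost less than $d$. Let $j$ be the highest-indexed such box that belongs to a block, say to $B=B^{(k)}$, and let $q=Q^{(k)}$. Since $X>0$, box $i$ lies in $B$ or in an earlier block.

If $i\in B$, then $q_i=q$ and
\[
X\le q\bigl(C(B)-c_i\bigr)\le(1-q)c_1\le(1-q)d .
\]
The regret is thus at most $R_i\le R^*$.

If $i$ lies in an earlier block, let $S=B\cap[j]$. The total expected outlay is at most $R^*-r_k+qC(S)$. Also $q_i\ge q$, and $r_k\ge h(S,q)$ by \eqref{eq:tight}. The regret is therefore at most
\[
(1-q)v-c_i+R^*-h(S,q)+qC(S)=R^*-c_i+q\Phi(S)-(1-q)\bigl(d-L(S)\bigr).
\]
This is at most $R^*$, because $L(S)\le c_j<d$ and $q\Phi(S)\le qC(B)\le c_1\le c_i$. \qed

\subsection{Proof of Corollary \ref{cor:large}}

Consider the belief $\mu_{[m]}$ and a nonempty list. If the list avoids $[m]$, it earns at most $-c_1$. Otherwise, let $S$ be the set of its boxes in $[m]$. Deleting the other boxes can only help, so by \eqref{eq:blockpay} the list earns at most
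\[
C(S)\Bigl(\frac{\uh+\Psi(S)}{C([m])}-1\Bigr)\le C(S)\Bigl(\frac14+\frac12-1\Bigr)\le-\frac{c_1}4 .
\]
Hence $\uh-c_1\ge R^*\ge\uh-c_m+Q^*c_1/4$, which is the first claim. If $c_m-c_1\le c_1^2/(8\uh)$, then $Q^*\le c_1/(2\uh)$. By Theorem \ref{thm:add}, adding boxes that cost at least $c_1$ weakly lowers $Q^*$, so this inequality is preserved. \qed

\subsection{Proof of Theorem \ref{thm:equal}}

Normalize $c=1$. If $\uh\le(n+1)/2$, then \eqref{eq:threshold} holds and $[n]$ is not viable. The longest viable prefix and the next box form a closing pair, so $R^*=\uh-1$ and $Q^*=0$. Opting out also guarantees $\uh-1$ with interval rewards, as in \citet[Corollary 1]{AC}.

From now on let $\uh>(n+1)/2$, and put
\[
\kappa=\frac{n+1}{2(\uh-1)},\qquad Q=\frac1{1+\kappa}.
\]
The chain with the single block $[n]$ guarantees Nature $nQ$. Searching exhaustively in uniformly random order with probability $Q$ has regret $nQ$ in each of the states $0,\dots,n$. So $R^*=nQ$ and, by Theorem \ref{thm:all}, $Q^*=Q$. Condition \eqref{eq:threshold} is equivalent to $\kappa\ge(n-1)/n$.

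\paragraph{Sufficiency.} Use the stated rule. Once it has started, it never stops on zeros alone while boxes remain. Let $w$ be the highest reward, located in box $i$. If $w\le1$, regret is at most $nQ$. So let $w>1$.

We first show that zeroing all other rewards cannot raise the DM's expected payoff. Use the same random order in both states. If she opens $i$ in the original state, she gets $w$ and stops no later than in the zeroed state. Otherwise she stops with $m$ boxes left, including $i$, and holds at least $\uh-(m+1)/2$. Given the order so far, $i$ is equally likely to be in each of the $m$ remaining positions. In the zeroed state, she thus pays at least $(m+1)/2$ more on average to obtain $w\le\uh$.

Now consider the zeroed state. Let $m_0$ be the least nonnegative integer $m$ such that $m=n$ or $w\ge\uh-(m+1)/2$. Then $w\le\uh-m_0/2$. The number $m$ of boxes left when $w$ is found is uniform on $\{0,\dots,n-1\}$. The DM stops at once if $m\ge m_0$ and opens every box otherwise. Conditional on starting, the expected number of boxes she opens is
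\[
N=n-\frac1n\sum_{m=m_0}^{n-1}m=\frac{n+1}2+\frac{m_0(m_0-1)}{2n}.
\]
Her regret is
\[
Q\bigl[\kappa(w-1)+N-1\bigr]\le Q\Bigl[n-\frac{m_0}2\Bigl(\kappa-\frac{m_0-1}n\Bigr)\Bigr]\le nQ .
\]

\paragraph{Necessity.} Let $\kappa<(n-1)/n$. Then we can choose $v$ with $1+1/\kappa<v<\uh-n/2$. The game with rewards in $\{0,v,\uh\}$ is finite, and its value is at most $\hat R$. It therefore suffices to show that no rule in this game has maximal regret at most $nQ$.

Suppose one does. It is optimal for binary rewards, so by Theorem \ref{thm:all} it starts with probability $Q$ and then never stops on zeros alone while boxes remain. Place $v$ and $\uh$ in two boxes chosen uniformly at random, and zeros elsewhere. Starting with probability $Q$ and searching until $\uh$ appears has expected regret exactly $nQ$. Stopping with $v$ in hand and $1\le m\le n-1$ boxes left is strictly worse than completing this search, since $v<\uh-(m+1)/2$. Continuing after $\uh$ is also worse. So the rule never stops after seeing only zeros and one $v$ while boxes remain.

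Now place $v$ in a random box and zeros elsewhere. Every history with unopened boxes that can arise here can also arise under the previous distribution. The rule therefore opens all boxes once it has started. Its regret is $Q[\kappa(v-1)+n-1]>nQ$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:fail}}

Normalize $c=1$. With one box opened with probability $q$, the regret $(v-1)^+-q(v-1)$ is convex in the reward $v$. Its maximum is thus $\max\{q,36(1-q)\}$, which is uniquely minimized at $q=36/37$.

\paragraph{A rule for two boxes.} Let $\gamma=54/19$. Open a box at random. On seeing $v$, stop with probability $\sigma(v)=\gamma/(36-v)$ if $v\le36-\gamma$, and with probability $\sigma(v)=1$ otherwise. Let the two rewards be $v\le w$. If $w\le1$, regret is at most $2-\sigma(0)=73/38$. If $w>1$, regret is $(1+Y)/2$, where
\[
Y=\sigma(v)(w-v-1)+1-\sigma(w).
\]
Since $(1+\gamma)/2=73/38$, we need $Y\le\gamma$. This is clear if $w-v\le1$. Otherwise,
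\[
\sigma(v)(w-v-1)\le\gamma\,\frac{w-1-v}{36-v}\le\gamma\,\frac{w-1}{36}\le\gamma,
\]
which settles the case $\sigma(w)=1$. If $\sigma(w)<1$, put $t=36-w>0$. Then
\[
Y\le\gamma+1-\gamma\Bigl(\frac{1+t}{36}+\frac1t\Bigr)\le\gamma+1-\frac{13}{36}\gamma=\gamma-\frac1{38}.
\]

\paragraph{The lower bound.} Take any rule. Let $\varepsilon$ be its probability of opting out. Let $s(v)$ be the probability that it opens a first box and would stop on seeing $v$ there. When a pair of rewards is placed in random order, the expected regrets satisfy
\begin{align*}
R_{\{0,0\}}&=2-2\varepsilon-s(0),\\
R_{\{0,30\}}&=1+28\varepsilon+\tfrac{29}2s(0)-\tfrac12s(30),\\
R_{\{30,37\}}&\ge\tfrac12+\tfrac{71}2\varepsilon+3s(30).
\end{align*}
Average these with weights $87/94$, $6/94$ and $1/94$. The terms in $s$ cancel, so the maximal regret is at least $(361+59\varepsilon)/188$. This is at most $73/38$ only if $\varepsilon\le3/1121$. \qed

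\end{document}
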